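\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hur}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\PU}{\operatorname{PU}}

\begin{document}
\title[Ball quotients from polyhedral covers]{Compact ball quotients from octahedral and icosahedral covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the compact case of the Deligne--Mostow uniformization theorem from superelliptic curves to covers of $\PP^1$ whose group is a finite irreducible subgroup of $\mathrm{U}(2)$. We give conditions on the branch data under which a Hurwitz space of such covers is a Zariski open subset of a compact ball quotient, and verify them for two four-dimensional Hurwitz spaces, one octahedral and one icosahedral. It follows that the associated Abelian integrals in four variables solve Lauricella's hypergeometric system after an algebraic substitution.
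\end{abstract}

\subjclass[2020]{14D07, 14H30, 22E40, 33C65}
\maketitle

\section{Introduction}
Periods of superelliptic curves, that is, of cyclic covers of $\PP^1$, are hypergeometric functions. Clingher, Doran and Malmendier \cite{CDM} used this to explain a factorization of Appell's function $F_2$: the two sides of the identity come from two geometric presentations of one variation of Hodge structure. The main global theorem about superelliptic periods is due to Picard, Deligne and Mostow \cite{DM,Mo}; see also \cite{Th}. Under integrality conditions on the exponents, the periods identify a configuration space of points with an open subset of a ball quotient. Couwenberg, Heckman and Looijenga \cite{CHL} extended this to complements of hyperplane arrangements, working with flat connections in place of families of curves.

Here we keep the curves and give up the commutativity of the covering group. The parameter space is then a Hurwitz space, which is ramified over the configuration space where two branch points with non-commuting monodromy meet. We show that the period map is regular along such a divisor when a further integrality condition holds. The terms in the following statement are defined in Section~\ref{S:periods}.

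\begin{theorem}\label{T:main}
Let $\Hur$ be the Hurwitz space of a reflection datum with $k\ge3$ reflections that satisfies conditions \textnormal{(S)}, \textnormal{(R)} and \textnormal{(F)}. Then the monodromy group $\Gamma$ is a cocompact lattice in $\PU(k-1,1)$, and the period map embeds $\Hur$ as a Zariski open subset of $\Gamma\backslash\B^{k-1}$.
\end{theorem}

\begin{theorem}\label{T:ex}
There are an octahedral and an icosahedral reflection datum with $k=5$ that satisfy these conditions. Their weights $(\theta_1,\dots,\theta_5;\alpha,\beta)$ are
$$
\left(\tfrac14,\tfrac14,\tfrac14,\tfrac14,\tfrac23;\ \tfrac14,\tfrac5{12}\right)
\quad\text{and}\quad
\left(\tfrac25,\tfrac25,\tfrac25,\tfrac25,\tfrac25;\ \tfrac1{10},\tfrac25\right).
$$
Their Hurwitz spaces are therefore Zariski open subsets of compact quotients of $\B^4$.
\end{theorem}

Theorem~\ref{T:main} makes no assumption of arithmeticity. Non-arithmetic lattices in $\PU(n,1)$, $n\ge2$, are known only for $n=2,3$; see \cite{DM,DPP,De,Yu}. We do not obtain one for $n=4$. Both lattices of Theorem~\ref{T:ex} are arithmetic and commensurable with Deligne--Mostow lattices. What is new in Theorem~\ref{T:ex} is the uniformization of the Hurwitz spaces, together with the special function identities of Corollary~\ref{C:id} that the commensurability implies.

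Several of our tools have precedents. Period maps on Hurwitz spaces for reflection groups appear in \cite{ADFIO} and \cite{IS}. Our computation of the differential of the period map adapts the rank-one argument of \cite{DM}. The expansion in Lemma~\ref{L:frame} is of the kind introduced by Jimbo \cite{Ji} for isomonodromic deformations. The passage from local to global statements uses a contraction of the developing map, as in \cite{CHL}; we obtain this contraction from finite generation of the canonical ring.

Section~\ref{S:periods} introduces the period map and proves that it is a local isomorphism. Section~\ref{S:bdry} treats the boundary divisors, and Section~\ref{S:unif} proves Theorem~\ref{T:main}. The two examples and the identities occupy Section~\ref{S:ex}.

\section{Reflection covers and their periods}\label{S:periods}
We write $\e(t)=\exp(2\pi it)$. A \emph{reflection of weight} $\theta\in(0,1)$ is an element of $\mathrm{U}(2)$ with eigenvalues $\e(\theta)$ and $1$. Its \emph{root} is the eigenline for $\e(\theta)$.

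\begin{definition}
A reflection datum consists of reflections $g_1,\dots,g_k$ of weights $\theta_1,\dots,\theta_k$ that generate a finite irreducible group $G$, and of rational numbers $\alpha,\beta\in(0,1)$, such that
\begin{equation}\label{E:datum}
g_1\cdots g_k=\e(-\alpha-\beta),\qquad \theta_1+\dots+\theta_k+2\alpha+2\beta=3 .
\end{equation}
\end{definition}

For distinct $x_1,\dots,x_k\in\C^\times$, a datum defines a local system $\V$ with monodromy $g_j$ at $x_j$, $\e(\alpha)$ at $0$ and $\e(\beta)$ at $\infty$. It also defines a Galois cover of $\PP^1$ with finite group $\langle G,\e(\alpha),\e(\beta)\rangle$. The points $x_j$ modulo scaling form the moduli space $M_{0,k+2}$, of dimension $n=k-1$. Let $\Sigma$ be the group of permutations of the $x_j$ that preserve the weights. The \emph{Hurwitz space} $\Hur$ is the connected finite orbifold cover of $M_{0,k+2}/\Sigma$ that records the isomorphism class of $\V$ as the points move.

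\subsection{The conditions}
A \emph{colliding pair} $(g,g')$ is a pair of consecutive entries in a tuple of the braid orbit of $(g_1,\dots,g_k)$. Denote its weights by $\theta,\theta'$. If the two roots are different, eigenvalue interlacing shows that $gg'$ has eigenvalues $\e(\mu_\pm)$ with
$$
0<\mu_-\le\mu_+<1,\qquad \mu_++\mu_-=\theta+\theta' .
$$
We put $\delta=\mu_+-\mu_-$. A number is \emph{allowed} for the pair if it equals $1/p$ with $p\ge2$ an integer, or if $\theta=\theta'$ and it equals $2/p$ with $p\ge3$ odd. The integrality condition reads as follows:

\smallskip\noindent
\textbf{(S)} Each of the numbers $1-\theta_j-\alpha$ and $1-\theta_j-\beta$ is negative or the reciprocal of an integer. For a colliding pair with equal roots, $1-\theta-\theta'$ is negative or allowed. For a non-commuting colliding pair, $1-\delta$ is allowed.
\smallskip

The second condition refers to a squarefree binary form $m$ of degree $d\ge2$ whose zero lines are permuted by $G$. For $g\in G$ put $\iota(g)=1$ if $g$ is non-scalar and $m$ vanishes on both of its eigenlines, and $\iota(g)=0$ otherwise. Set
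\begin{equation}\label{E:Z}
Z=\sum_j\big(d-\iota(g_j)\big)\theta_j+d(\alpha+\beta)-2d,\qquad
J_j=\big(d-2\iota(g_j)\big)\theta_j+\iota(g_j).
\end{equation}
For a colliding pair with different roots set
\begin{equation}\label{E:Z'}
\begin{split}
Z'&=Z-\big(d-\iota(g)\big)\theta-\big(d-\iota(g')\big)\theta'+d\mu_+-\iota(gg')\,\delta,\\
J'&=\big(d-2\iota(gg')\big)\delta+\iota(gg').
\end{split}
\end{equation}

\smallskip\noindent
\textbf{(R)} For some such $m$ the following hold. We have $Z<J_j$ for all $j$. Every colliding pair with different roots has $\alpha+\beta+\mu_\pm\notin\mathbb{Z}$. If it is non-commuting, then $Z'\le Z$ and $Z'<J'$. If its roots are orthogonal, then $\iota(g)=1$ and $Z'=0$.

\smallskip\noindent
\textbf{(F)} The monodromy of the period map, defined below, has finite order around every boundary divisor of $\Hur$ over $\overline{M}_{0,k+2}/\Sigma$.

\subsection{The period map}
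Let $\mathbb{W}$ be any rank-two local system with finite monodromy on a punctured line $j\colon U\hookrightarrow\PP^1$, without eigenvalue $1$ at the punctures $0$ and $\infty$. Write its local eigenvalues as $\e(\mu)$ with \emph{weights} $\mu\in[0,1)$. Extend $\mathbb{W}\otimes\mathcal{O}_U$ to a bundle $\E$ on $\PP^1$ using the frames $z^{-\mu}v$, where $z$ is a local coordinate and $v$ a flat eigenvector. Then $\deg\E$ is the sum of all weights.

The space $H(\mathbb{W})=H^1(\PP^1,j_*\mathbb{W})\subset H^1(U,\mathbb{W})$ is a multiplicity space in the first cohomology of the associated Galois cover, and $H^{1,0}(\mathbb{W})=H^0(\E\otimes K)$. A section of $\E^\vee$ is bounded, hence constant on the cover, hence zero. By Riemann--Roch and Serre duality,
\begin{equation}\label{E:CW}
h^{1,0}(\mathbb{W})=\deg\E-2 .
\end{equation}
If the weights add up to $3$, we let $\omega=\varphi\,dx$ be a generator of $H^{1,0}$.

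For the local system of a datum, the Euler characteristic gives $\dim H(\V)=k$. Thus $H(\V)$ has Hodge numbers $(1,n)$, and the line spanned by $\omega$ defines a multivalued period map $f$ from $\Hur$ to the ball $\B^n$. Its monodromy group is $\Gamma\subset\PU(n,1)$. We denote by $c_j$ the coefficient of $(x-x_j)^{-\theta_j}$ in the root component of $\varphi$ at $x_j$.

\begin{lemma}\label{L:count}
Let $\mathbb{W}$ be irreducible, with weights adding up to $3$ and with monodromy permuting the zero lines of $m$. At a puncture $P$ let the weights be $\mu_+(P)\ge\mu_-(P)$, with difference $\delta_P$, and let $\iota_P$ be the value of $\iota$ on the local monodromy. Put
$$
Z(\mathbb{W})=\sum_P\big(d\mu_+(P)-\iota_P\delta_P\big)-2d .
$$
If $\delta_P>0$ and $Z(\mathbb{W})<(d-2\iota_P)\delta_P+\iota_P$, then the coefficient of $z^{-\mu_+(P)}$ in $\omega$ at $P$ is nonzero.
\end{lemma}
\begin{proof}
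By irreducibility, $\varphi$ does not take its values in a flat line. So $m(\varphi)\,dx^d$ is a nonzero $d$-differential with values in a unitary local system of rank one. Its orders add up to $-2d$, and they are nonnegative on $U$.

In eigencoordinates at $P$, the form $m$ is divisible by both coordinates when $\iota_P=1$. The order at $P$ is therefore at least $-d\mu_++\iota_P\delta_P$. If the coefficient in question vanishes, the components of $\omega$ have orders at least $1-\mu_+$ and $-\mu_-$. The order at $P$ is then at least $-d\mu_-+\iota_P(1-\delta_P)$. This bound exceeds the first by $(d-2\iota_P)\delta_P+\iota_P$, and summing over all points gives a contradiction.
\end{proof}

\begin{lemma}\label{L:polar}
Suppose that the weights of $\mathbb{W}$ add up to $3$. Let $\eta$ be a meromorphic section of $\E\otimes K$ whose poles are simple, lie at punctures other than $0,\infty$, and occur only in eigencomponents of nonzero weight. If the class of $\eta$ in $H^1(U,\mathbb{W})$ is a multiple of the class of $\omega$, then $\eta$ is a linear combination of $\omega$ and $d(x\varphi)$.
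\end{lemma}
\begin{proof}
Write $\eta-c\,\omega=du$ on $U$. Integrating the local expansions term by term shows that $u$ is a section of $\E$ vanishing at $0$ and $\infty$. Contraction with $x\,\partial_x$ identifies $\E\otimes K$ with $\E(-0-\infty)$. Hence $u$ is a multiple of $x\varphi$.
\end{proof}

Up to sign and a multiple of $\omega$, the form $d(x\varphi)$ is the variation of $\omega$ when all punctures are rescaled. Lemma~\ref{L:polar} therefore has the following consequence, which we use repeatedly.

\smallskip\noindent
$(*)$ \emph{If the velocity of a deformation is determined by the polar part of the variation of $\omega$, then only rescalings lie in the kernel of the differential of the period map.}

\begin{proposition}\label{P:etale}
Under condition \textnormal{(R)}, the period map is a local isomorphism on $\Hur$.
\end{proposition}
\begin{proof}
We have $Z(\V)=Z$, so Lemma~\ref{L:count} gives $c_j\ne0$ for all $j$. If $x_j$ moves with velocity $\dot x_j$, the variation of $\omega$ has polar part $\dot x_j\theta_jc_j(x-x_j)^{-\theta_j-1}dx$ in the root component at $x_j$. Now apply $(*)$ and use $\dim\Hur=n$.
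\end{proof}

\section{The period map along the boundary}\label{S:bdry}
From now on we assume (S), (R) and (F). By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index. Let $\Hur'\to\Hur$ be the corresponding Galois cover. It is a manifold, since isotropy groups inject into $\Gamma$ by Proposition~\ref{P:etale}. Let $\overline{\Hur'}$ be the normalization of $\overline{M}_{0,k+2}/\Sigma$ in $\Hur'$.

The local fundamental group at a boundary point is virtually generated by commuting loops around boundary divisors. By (F) its image in $\Gamma'$ is finite, hence trivial. So $f$ is locally single-valued and bounded, and extends holomorphically to $\overline{\Hur'}$. By the maximum principle the extension takes values in $\B^n$.

We call a divisor \emph{contracted} if the restriction of $f$ to it has rank at most $n-2$. The goal of this section is the following statement:

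\begin{proposition}\label{P:bdry}
If a boundary divisor of $\overline{\Hur'}$ is not contracted, then $f$ is a local isomorphism at its general point.
\end{proposition}

\subsection{Contracted divisors}
\begin{lemma}\label{L:contr}
A boundary divisor that is not contracted describes the collision of exactly two points, in one of the following ways:
\begin{enumerate}
\item[(a)] $x_j$ meets $0$ and $\theta_j+\alpha<1$, or $x_j$ meets $\infty$ and $\theta_j+\beta<1$;
\item[(b)] a pair with equal roots collides, and $\theta+\theta'<1$;
\item[(c)] a pair with orthogonal roots collides;
\item[(d)] a non-commuting pair collides.
\end{enumerate}
The local system $\V_0$ obtained by merging the two points is irreducible, and its weights add up to $3$.
\end{lemma}
\begin{proof}
Over a general point of the divisor the line breaks into two components, carrying local systems $\V'$ and $\V''$, and the Galois cover becomes a nodal curve. By (F) the limit Hodge structure on $H(\V)$ is pure. It is therefore the corresponding part of the cohomology of the normalization, namely $H(\V')\oplus H(\V'')$. This decomposition is flat along the divisor. The line $H^{1,0}$ lies in one summand, say the first. The rank of $f$ on the divisor is then at most the number of moduli of the first component, and at most $\dim H(\V')-1$.

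If the second component carries three or more of the $k+2$ points, the first has at most $n-2$ moduli. If the second carries exactly $0$ and $\infty$, then $\dim H(\V')\le k-2=n-1$. In both cases the divisor is contracted.

Suppose that $x_j$ meets $0$ and $\theta_j+\alpha>1$. Then $\V''$ has a rank-one summand with weights $\theta_j$, $\alpha$, $2-\theta_j-\alpha$. This summand carries a holomorphic form, contrary to our choice of the first component. The same applies at $\infty$, and to equal roots with $\theta+\theta'>1$. The cases of equality are excluded by (S). This leaves (a)--(d), where the sum of the weights is unchanged.

In cases (a) and (b) the merged monodromy has the same eigenlines as the reflections it replaces, so $\V_0$ is irreducible. Suppose that $\V_0$ splits in case (c) or (d). Each summand has nontrivial monodromy at $0$, at $\infty$ and at the merged point. Since $\alpha+\beta+\mu_\pm\notin\mathbb{Z}$, it has nontrivial monodromy at a fourth point, and its cohomology has dimension at least $2$. The summand containing $H^{1,0}$ then has dimension at most $k-2$, and the divisor is contracted.
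\end{proof}

Let $\omega_0$ be the holomorphic form of $\V_0$.

\begin{lemma}\label{L:coeff}
The coefficients $c_j$ of $\omega_0$ at the reflections not involved in the collision are nonzero. In cases \textnormal{(a)}, \textnormal{(b)} and \textnormal{(d)}, the coefficient $a$ of $z^{-\mu_+}$ at the merged point is nonzero, where $\mu_+$ is the larger weight there. In case \textnormal{(c)}, the leading coefficients along both roots are nonzero.
\end{lemma}
\begin{proof}
In cases (a) and (b) we have $Z(\V_0)=Z$, and the threshold of Lemma~\ref{L:count} at the merged point is at least one of the $J_j$. In case (d) we have $Z(\V_0)=Z'$, and the threshold is $J'$. These cases thus follow from (R) and Lemma~\ref{L:count}.

In case (c) we have $Z(\V_0)=Z'=0$. So $m(\varphi_0)\,dx^d$ attains its lower bound for the order at every puncture. As $m$ vanishes on both roots, the vanishing of any of the stated coefficients would raise one of these orders.
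\end{proof}

\subsection{Local frames}
Choose a disc $D$ with coordinate $z$ containing the two colliding points and no other puncture. Place the points at $0,\epsilon$ in case (a), and at $\pm\epsilon/2$ otherwise. By symmetry we only treat the collision with $0$ in case (a). Let $y$ denote the remaining $n-1$ moduli.

In a flat eigenbasis, the bundle $\E$ has the following frames over $D$:
\begin{equation}\label{E:frames}
\begin{aligned}
\text{(a)}\quad&\operatorname{diag}\big(z^{-\alpha}(z-\epsilon)^{-\theta_j},\ z^{-\alpha}\big),\\
\text{(b)}\quad&\operatorname{diag}\big((z-\tfrac\epsilon2)^{-\theta}(z+\tfrac\epsilon2)^{-\theta'},\ 1\big),\\
\text{(c)}\quad&\operatorname{diag}\big((z-\tfrac\epsilon2)^{-\theta},\ (z+\tfrac\epsilon2)^{-\theta'}\big).
\end{aligned}
\end{equation}
For case (d), put $\Lambda=\operatorname{diag}(\mu_+,\mu_-)$ and let $E_{21}$ be the elementary matrix. By (S) we may write $1-\delta=q/p$ with $q\in\{1,2\}$ and $p>q$ coprime to $q$.

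\begin{lemma}\label{L:frame}
In case (d), put $s=\epsilon^{1/p}$. The bundle $\E$ has a frame over $D$ which near $\partial D$ is holomorphic in $s$ and, in an eigenbasis of $gg'$, has the form
$$
z^{-\Lambda}\Big(1+\gamma\,\frac{s^q}{z}\,E_{21}+O(s^{q+1})\Big),\qquad\gamma\ne0 .
$$
\end{lemma}
\begin{proof}
Consider the irreducible local system on $\PP^1\setminus\{\pm\frac12,\infty\}$ with monodromy $g,g'$ at $\pm\frac12$. Extend it to a bundle $\mathcal F$, using our usual frames at $\pm\frac12$ and the frame $z^{-\Lambda}$ at $\infty$. Then $\deg\mathcal F=0$. If a section $\psi$ of $\mathcal F$ vanishes at $\infty$, then $\psi\,dz$ is a square-integrable holomorphic form. But $H^1$ of the direct image of the local system has dimension $1+1+2-4=0$, so $\psi=0$. Hence $\mathcal F$ is trivial, and has a global frame
$$
Y(z)=z^{-\Lambda}\big(1+Y_1z^{-1}+Y_2z^{-2}+\cdots\big).
$$

Let $\gamma$ be the $(2,1)$-entry of $Y_1$, and let $\psi$ now denote the first column of $Y$. The Wronskian $\psi\wedge\psi'$ has orders at least $-\theta-1$ and $-\theta'-1$ at the two finite punctures. If $\gamma=0$, it is $O(z^{-\theta-\theta'-3})$ at infinity and so vanishes identically. Then $\psi$ spans a flat line, contrary to irreducibility. Thus $\gamma\ne0$.

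The required frame is $Y(z/\epsilon)\,\epsilon^{-\Lambda}=z^{-\Lambda}\big(1+\sum_l\epsilon^{l}z^{-l}\,\epsilon^{\Lambda}Y_l\,\epsilon^{-\Lambda}\big)$. The powers of $\epsilon$ in the sum are $\epsilon^l$ and $\epsilon^{l\pm\delta}$ with $l\ge1$. The lowest is $\epsilon^{1-\delta}=s^q$, and it occurs only with $\gamma$.
\end{proof}

In each case the frame tends on $\partial D$ to the frame of $\V_0$. Gluing gives a holomorphic family of bundles over the $(\epsilon,y)$-space, or the $(s,y)$-space in case (d). By \eqref{E:CW}, $h^0(\E\otimes K)=1$ throughout the family. We may therefore choose $\omega$ holomorphically in the parameters, with limit $\omega_0$. On $D$ it is the frame applied to a holomorphic vector, times $dz$.

\subsection{Proof of Proposition~\ref{P:bdry}}
It suffices to find a fractional power $w$ of $\epsilon$ with two properties: the point of $\Hur$ is a single-valued function of $(w,y)$ for $w\ne0$, and $f$ is a holomorphic local isomorphism in $(w,y)$ at $w=0$. Indeed, the punctured $(w,y)$-polydisc then lifts to $\Hur'$, and the lift is injective because $f$ is. So $(w,y)$ are local coordinates on $\overline{\Hur'}$.

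The kernel of the restriction of $H(\V)$ to the complement of $D$ is a quotient of $H^1_c(D,j_*\V)$. In cases (c) and (d) this group vanishes, since the Euler characteristic is zero and there are no coinvariants. In cases (a) and (b) it is one-dimensional, and is detected by integrating the root component along the segment joining the two points. So $f$ is determined by the class $F$ of $\omega$ outside $D$, together with this integral in cases (a) and (b).

\smallskip
\emph{Cases (a) and (b).} Let $\kappa$ be $1-\theta_j-\alpha$ or $1-\theta-\theta'$, and put $w=\epsilon^{\kappa}$. A full turn of $\epsilon$ fixes the local system. In case (b) with $\theta=\theta'$ we have $g=g'$, and a half turn already fixes the point of $\Hur$. The first property thus follows from (S).

By \eqref{E:frames}, the integral over the segment is $w\,I(\epsilon,y)$ with $I$ holomorphic. Here $I(0,y)$ is $a$ times a nonzero Beta integral, so $I(0,y)\ne0$. We obtain
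$$
f=\big[F(\epsilon,y):w\,I(\epsilon,y)\big].
$$
If $\kappa=1/p$, then $\epsilon=w^p$. If $\kappa=2/p$, the frame is even in $\epsilon$, we may take $F$ and $I$ even, and $\epsilon^2=w^p$. In both situations $f$ is holomorphic in $(w,y)$ and $\partial_wF=0$ at $w=0$. Finally, $[F(0,y)]$ is the period map of $\V_0$, which is an immersion by Lemma~\ref{L:coeff} and $(*)$. The second property follows.

\smallskip
\emph{Case (c).} Take $w=\epsilon$. A full turn fixes the commuting pair. By \eqref{E:frames} and Lemma~\ref{L:coeff}, the polar parts along the two roots determine the velocities of the two colliding points. The other polar parts determine the other velocities, and $(*)$ applies.

\smallskip
\emph{Case (d).} A full turn of $\epsilon$ conjugates the pair by $(gg')^{\pm1}$, and $(gg')^p$ is scalar. So the point of $\Hur$ is a function of $(s,y)$. By Lemma~\ref{L:frame}, the family of bundles is constant in $s$ modulo $s^q$, and we may normalize $\omega=\omega_0+s^q\omega_1+O(s^{q+1})$ outside $D$. The form $\omega_1$ extends meromorphically to $D$, with polar part $\gamma a\,z^{-\mu_--1}dz$ in the second component and none in the first.

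On the other hand, moving the merged point with unit velocity gives the polar part $\mu_+a\,z^{-\mu_+-1}dz$ in the first component. Since $\gamma a\ne0$, Lemma~\ref{L:coeff} and $(*)$ show that
$$
f=f_0(y)+s^qf_1(y)+O(s^{q+1}),
$$
where $f_1$ and the $n-1$ partial derivatives of $f_0$ are linearly independent. If $q=1$, take $w=s$.

If $q=2$, then $\theta=\theta'$ and $\operatorname{tr}(gg')=-2\,\e(\theta)\cos(2\pi/p)$. An irreducible pair of reflections is determined up to conjugacy by its weights and this trace. Hence $(-g,-g')$ is a two-dimensional representation of the Hecke algebra of type $I_2(p)$; see \cite[Sec.~8.3]{GP}. In particular $g$ and $g'$ satisfy the braid relation of length $p$, which says that $p$ half turns fix the pair. Thus $(s,y)$ and $(-s,y)$ define the same point of $\Hur$, and $f(-s,y)=Tf(s,y)$ for some $T\in\PU(n,1)$. The isometry $T$ fixes every $f_0(y)$, and its differential fixes $f_1(y)$. So $T=1$, the map $f$ is even in $s$, and $w=s^2$ has both properties. \qed

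\section{Uniformization}\label{S:unif}
The following lemma allows us to ignore all boundary strata of higher codimension.

\begin{lemma}\label{L:unif}
Let $Y$ be a smooth projective variety of dimension $n\ge2$ with universal cover $\tilde Y$. Let $f\colon\tilde Y\to\B^n$ be holomorphic, generically of rank $n$, and equivariant for a representation $\rho\colon\pi_1(Y)\to\PU(n,1)$. Suppose that every component of the ramification divisor of $f$ is contracted. Then the image of $\rho$ is a cocompact lattice, and $f$ induces a birational morphism from $Y$ onto the quotient of $\B^n$ by this lattice.
\end{lemma}
\begin{proof}
The bundle $f^*K_{\B^n}$ descends to a line bundle $L$ on $Y$, and $K_Y=L+R$ with $R$ the ramification divisor. The curvature of $L$ is a positive multiple of the pull-back of the K\"ahler form of the ball. So $L$ is nef and big, and $L^{n-1}\cdot R=0$.

For a nef and big line bundle $L$ and an effective divisor $R$, this equality implies $h^0(lL+lR)=h^0(lL)$ for all $l\ge0$, by \cite[Thm.~B]{FKL}. The section ring of $L$ is therefore the canonical ring of $Y$, which is finitely generated \cite{BCHM}. A nef and big line bundle with finitely generated section ring is semiample \cite[Thm.~2.3.15]{La}. Thus $L$ defines a birational morphism $c\colon Y\to X$ onto the canonical model, and a multiple of $L$ is the pull-back of an ample bundle on $X$.

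Since $X$ has canonical singularities, $c$ induces an isomorphism of fundamental groups \cite{Ta}. The fibers of $c$ are connected and $L$ has degree zero on their curves, so $f$ is constant on them. By normality, $f$ descends to a holomorphic map $\bar f\colon\tilde X\to\B^n$.

We claim that $\bar f$ has discrete fibers. The points that are not isolated in their fiber form an analytic set, which is the preimage of a subvariety of $X$. Suppose that it has an irreducible component $T$. Near a general point of $T$, the fiber through that point lies in $T$. So the rank of $\bar f$ on $T$ is less than $t=\dim T$. For a subvariety $T'\subset Y$ that is generically finite over $T$ we get $L^t\cdot T'=0$. This contradicts ampleness on $X$ and proves the claim.

Hence $\bar f$ is locally a finite map from a normal space to a manifold. It is a local isomorphism outside a subset of codimension two, because $c$ contracts $R$. By purity of the branch locus, it is a local isomorphism everywhere. So $X$ is a compact complex hyperbolic manifold with developing map $\bar f$. By completeness $\bar f$ is an isomorphism, and $X=\rho(\pi_1Y)\backslash\B^n$.
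\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $Y\to\overline{\Hur'}$ be a projective resolution that is an isomorphism over $\Hur'$. Its exceptional divisors are contracted, since $f$ is defined on $\overline{\Hur'}$. By Propositions~\ref{P:etale} and~\ref{P:bdry}, every other component of the ramification divisor is contracted as well. Lemma~\ref{L:unif} shows that $\Gamma'$ is a cocompact lattice and that $Y\to\Gamma'\backslash\B^n$ is birational. On $\Hur'$ this morphism is \'etale, hence an open embedding. Dividing by $\Gamma/\Gamma'$ gives the theorem.
\end{proof}

\section{The octahedral and icosahedral families}\label{S:ex}
We identify $\mathrm{SU}(2)$ with the unit quaternions. A reflection of weight $\theta$ has the form $\e(\theta/2)\,u$, where $u=\cos\pi\theta+\nu\sin\pi\theta$ and the \emph{axis} $\nu$ is a unit imaginary quaternion. Given the second equation in \eqref{E:datum}, the first is equivalent to $u_1\cdots u_k=-1$. Two roots are equal if $\nu'=\nu$ and orthogonal if $\nu'=-\nu$. For different roots,
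\begin{equation}\label{E:cos}
\cos\pi\delta=\operatorname{Re}(uu')=\cos\pi\theta\,\cos\pi\theta'-\langle\nu,\nu'\rangle\sin\pi\theta\,\sin\pi\theta' .
\end{equation}

\subsection{The data}
For the octahedral datum we take $\alpha=\frac14$, $\beta=\frac5{12}$ and
$$
u_1=u_2^{-1}=u_3=\frac{1+\mathbf i}{\sqrt2},\qquad u_4=\frac{1+\mathbf j}{\sqrt2},\qquad u_5=\frac{-1+\mathbf i+\mathbf j+\mathbf k}{2}.
$$
The product is $-1$, and the weights are $\frac14,\frac14,\frac14,\frac14,\frac23$. Throughout the braid orbit, an axis of weight $\frac14$ is a vertex of the octahedron, and the axis of weight $\frac23$ points to the center of a face. We let $m$ be the sextic vanishing at the vertices.

For the icosahedral datum we take $\alpha=\frac1{10}$, $\beta=\frac25$ and all weights equal to $\frac25$. Let the axes of $u_1,u_2$ be adjacent vertices of an icosahedron. By \eqref{E:cos}, $\operatorname{Re}(u_1u_2)=\cos\frac{3\pi}5$. So $u_3=-(u_1u_2)^{-1}$ has real part $\cos\frac{2\pi}5$. For the last two entries we choose $u_4=u_1$ and $u_5=u_1^{-1}$. Throughout the braid orbit all axes are vertices. We let $m$ be the form of degree $12$ vanishing at the vertices.

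\begin{lemma}\label{L:SR}
Both data satisfy \textnormal{(S)} and \textnormal{(R)}.
\end{lemma}
\begin{proof}
In the octahedral case the numbers $1-\theta_j-\alpha$ and $1-\theta_j-\beta$ are $\frac12,\frac13,\frac1{12},-\frac1{12}$, and equal roots give $1-\theta-\theta'=\frac12$. Equation~\eqref{E:Z} gives $Z=1$, $J_1=\dots=J_4=2$ and $J_5=4$.

In the icosahedral case these numbers are $\frac12,\frac15$, and equal roots give $\frac15$. Here $Z=4$ and $J_j=5$.

Table~\ref{T:pairs} lists all possible pairs with different roots, computed from \eqref{E:cos} and \eqref{E:Z'}. In each non-commuting row $1-\delta$ is allowed, $Z'\le Z$ and $Z'<J'$. In the two orthogonal rows $\iota(g)=1$ and $Z'=0$. Finally, no $\mu_\pm$ equals $1-\alpha-\beta$, which is $\frac13$ in the first case and $\frac12$ in the second.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
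\hline
$(\theta,\theta')$ & $\langle\nu,\nu'\rangle$ & $(\mu_+,\mu_-)$ & $1-\delta$ & $\iota(gg')$ & $Z'$ & $J'$\\
\hline\hline
$(\frac14,\frac14)$ & $-1$ & $(\frac14,\frac14)$ & -- & $0$ & $0$ & --\\
$(\frac14,\frac14)$ & $0$ & $(\frac5{12},\frac1{12})$ & $\frac23$ & $0$ & $1$ & $2$\\
$(\frac14,\frac23)$ & $-1/\sqrt3$ & $(\frac{17}{24},\frac5{24})$ & $\frac12$ & $0$ & $0$ & $3$\\
$(\frac14,\frac23)$ & $1/\sqrt3$ & $(\frac56,\frac1{12})$ & $\frac14$ & $1$ & $0$ & $4$\\
\hline
$(\frac25,\frac25)$ & $-1$ & $(\frac25,\frac25)$ & -- & $0$ & $0$ & --\\
$(\frac25,\frac25)$ & $-1/\sqrt5$ & $(\frac{17}{30},\frac7{30})$ & $\frac23$ & $0$ & $2$ & $4$\\
$(\frac25,\frac25)$ & $1/\sqrt5$ & $(\frac7{10},\frac1{10})$ & $\frac25$ & $1$ & $3$ & $7$\\
\hline
\end{tabular}
\medskip
\caption{Colliding pairs with different roots}\label{T:pairs}
\end{table}

\begin{lemma}\label{L:F}
Both data satisfy \textnormal{(F)}. Moreover, a subgroup of finite index in $\Gamma$ lies in an arithmetic lattice defined by a Hermitian form of rank five over $E$, where $E=\Q(\e(\frac1{12}))$ in the octahedral case and $E=\Q(\e(\frac1{10}))$ in the icosahedral case.
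\end{lemma}
\begin{proof}
The octahedral matrices visibly have entries in $E$. The binary icosahedral group has Klein's model over $\Q(\e(\frac15))$. So in both cases $H(\V)$ and its Hermitian intersection form are defined over the quartic CM field $E$. On a finite cover of $\Hur$ carrying a family of the Galois covers, the monodromy preserves an $\mathcal O_E$-lattice.

The second complex place of $E$ is obtained by multiplying all weights by $5$, respectively by $3$, modulo $1$. This gives
$$
\left(\tfrac14,\tfrac14,\tfrac14,\tfrac14,\tfrac13;\ \tfrac14,\tfrac1{12}\right)
\quad\text{and}\quad
\left(\tfrac15,\tfrac15,\tfrac15,\tfrac15,\tfrac15;\ \tfrac3{10},\tfrac15\right).
$$
In both cases $\sum\theta_j+2\alpha+2\beta=2$. By \eqref{E:CW} the Hermitian form is definite at this place, so its integral unitary group is an arithmetic lattice in $\mathrm{U}(4,1)$, all of whose elements are semisimple. The boundary monodromies of a family of curves are quasi-unipotent. They therefore have finite order on $H(\V)$.
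\end{proof}

Theorem~\ref{T:ex} follows from Theorem~\ref{T:main} and Lemmas~\ref{L:SR} and~\ref{L:F}.

\subsection{Special function identities}
We normalize $\omega$ so that it depends algebraically on the point of $\Hur$.

\begin{corollary}\label{C:id}
For each of the two data there are algebraic functions $h,\xi_1,\dots,\xi_4$ on $\Hur$, with the $\xi_i$ algebraically independent, having the following property. The five-dimensional space spanned by the periods of $\omega$ consists of the functions $h\cdot\Phi(\xi_1,\dots,\xi_4)$, where $\Phi$ runs through the solutions of the Lauricella system for
$$
F_D\big(\tfrac5{12};\tfrac16,\tfrac16,\tfrac16,\tfrac16;\tfrac56\big)
\qquad\text{or}\qquad
F_D\big(\tfrac7{10};\tfrac3{10},\tfrac3{10},\tfrac3{10},\tfrac3{10};\tfrac75\big)
$$
in the octahedral or icosahedral case, respectively.
\end{corollary}
\begin{proof}
These Lauricella systems govern the superelliptic periods with Deligne--Mostow weights $(2,2,2,2,2,7,7)/12$ and $(2,3,3,3,3,3,3)/10$. Both satisfy Mostow's half-integrality condition. By \cite{Mo}, their period maps are dominant algebraic maps from $M_{0,7}$ to quotients of $\B^4$ by lattices. Multiplying the weights by $5$, respectively $3$, gives fractional parts with sum $6$. So the Hermitian forms over $E$ are again definite at the second place, and the lattices are arithmetic.

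By Landherr's theorem, Hermitian forms over $E$ are classified by rank, signatures and determinant modulo norms. Since the rank is odd, multiplying one of our two forms by the ratio of the determinants makes it isometric to the other. Hence $\Gamma$ is commensurable, after conjugation, with the corresponding Deligne--Mostow lattice.

We therefore obtain a dominant algebraic map $\xi$ from a finite cover of an open subset of $\Hur$ to $M_{0,7}$ that identifies the two period maps. The two linear monodromy representations differ by a character. Its values are units of $E$ of absolute value one at both places, so it becomes trivial on a further finite cover. There the two local systems are isomorphic, compatibly with the lines $H^{1,0}$. The induced isomorphism of flat bundles is algebraic, because both have regular singularities. It carries $\omega$ to an algebraic multiple $h$ of the superelliptic form, which proves the claim.
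\end{proof}

\end{document}
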